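\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Depth-First Search in Read-Only Memory Using Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A depth-first search (DFS) has to know which vertices it has already seen, and the obvious way to know this costs one bit per vertex. Chakraborty, Mukherjee, Raman and Satti avoided this cost by letting the algorithm reorder the adjacency lists. For read-only memory (ROM), they noted that no DFS algorithm with $O(n^{1-\epsilon})$ bits was known, and that even $cn$ bits with $c<1$ was an open problem.

We show that an undirected graph can be searched depth-first in polynomial time with far less than one bit per vertex, without modifying the input. For arbitrary undirected graphs we give a deterministic algorithm that uses $n/2^{\Omega((\lg n)^{1/15})}$ bits, which is less than $n/\lg^c n$ for every constant $c$. For graphs of maximum degree three we give a Las Vegas algorithm that uses $O(n^{2/3+\epsilon})$ bits. This class contains expanders, on which the earlier methods based on small vertex separators give nothing. Both algorithms find a few long paths whose deletion leaves only small components. The paths may contain most of the vertices, so they are never stored and are recomputed on demand.

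\tableofcontents

\section{Introduction}

In the ROM model the input cannot be changed, the output goes to a write-only stream, and we count the bits of working memory. Chakraborty, Mukherjee, Raman and Satti~\cite{CMRS} proposed two relaxations of this model, in which an algorithm may rotate or permute each adjacency list. In both models they obtained polynomial time DFS with $O(\lg n)$ extra bits. In effect, their algorithms keep the state of the search in the order of the lists.

Their motivation was that graph search in ROM seemed to be stuck at about $n$ bits. We return to that question. Does a polynomial time DFS need a linear amount of modifiable memory, either in its workspace or inside its input? For undirected graphs we show that it does not.

\subsection{Previous work on space efficient DFS}

Asano et al.~\cite{Asano} gave a polynomial time DFS in ROM with $n+o(n)$ bits, and asked whether $cn$ bits suffice for some $c<1$. Later papers brought the running time with $O(n)$ bits close to linear~\cite{EHK,Hagerup,CGS}. Linear time with $O(\lg n)$ extra bits is possible if the input representation may be rewritten~\cite{KS,CSS}.

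Sublinear space with polynomial time is known for classes that have small separators, such as planar graphs and graphs of bounded treewidth~\cite{IO,CDP}. Without the time restriction, polylogarithmic space follows from the parallel algorithm of Aggarwal and Anderson~\cite{AA} and the quasi-{\sf NC} algorithm for bipartite matching~\cite{FGT}, but this takes quasipolynomial time. We know of no published polynomial time DFS that uses $o(n)$ bits on all undirected graphs, or even on all cubic graphs.

In directed graphs a DFS decides reachability. There the best space bound known with polynomial time is still the $n/2^{\Theta(\sqrt{\lg n})}$ of Barnes, Buss, Ruzzo and Schieber~\cite{BBRS}; see~\cite{CDKMR} for a recent account.

\subsection{Model, definitions and notation}

The input is a simple connected undirected graph $G$ on the vertices $1,\dots,n$, given by read-only adjacency lists, together with a start vertex $r$. We write $\lg$ for the binary logarithm. A \emph{word} has $O(\lg n)$ bits. We assume throughout that $n$ is sufficiently large.

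We study the problem called \emph{general-DFS} in~\cite{CMRS}: output the vertices in the order in which a DFS from $r$ visits them, for some ordering of the adjacency lists. The version in which the ordering is prescribed, \emph{lex-DFS}, is {\sf P}-complete~\cite{Reif}.

A rooted tree $T\subseteq G$ is \emph{normal} if, for every path of $G$ that has both ends and no other vertex in $T$, one end is an ancestor of the other. Every preorder of a normal spanning tree is a DFS order: put the children first in each adjacency list.

A \emph{$(p,\kappa)$-path separator} is a family of at most $p$ vertex-disjoint paths whose deletion leaves components with at most $\kappa$ vertices each. A single vertex counts as a path. An \emph{oracle} for the separator says whether a given vertex lies on one of the paths and, if so, names the path and the position on it.

\subsection{Our Results}

\paragraph{General graphs.} In Section~\ref{sec:general} we prove the following.

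\begin{theorem}\label{thm:general}
In ROM, a DFS order and the corresponding DFS tree of any undirected graph can be output deterministically in polynomial time using $n/2^{\Omega((\lg n)^{1/15})}$ bits.
\end{theorem}

This answers the question of Asano et al.\ for general-DFS in undirected graphs, with a saving larger than every power of $\lg n$. We have not tried to optimize the exponent $1/15$.

\paragraph{Graphs of maximum degree three.} In Section~\ref{sec:cubic} we obtain a polynomial saving.

\begin{theorem}\label{thm:cubic}
Fix $\epsilon>0$. In ROM, a DFS order and the corresponding DFS tree of any undirected graph of maximum degree three can be output using $O(n^{2/3+\epsilon})$ bits, by a randomized algorithm that never errs and runs in expected polynomial time.
\end{theorem}

We do not obtain a polynomial saving for all undirected graphs, and our results do not cover directed graphs or lex-DFS.

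\subsection{Techniques}

Aggarwal and Anderson~\cite{AA} built DFS trees from separators made of paths. They also introduced the rule of following the longer half of a path, which was later used for dynamic DFS~\cite{BCCK}. With this rule, a $(p,\kappa)$-path separator lets us describe a whole DFS tree in $O(p\lg n)$ words. The difficulty is to find and represent the separator, which in an expander must contain $\Omega(n)$ vertices.

For Theorem~\ref{thm:general} we have room for a $1/k$ fraction of the vertices. We compute the separator in rounds, as in the massively parallel model~\cite{KSV}, and recompute each round from the one before whenever it is needed. Every round multiplies the time by $k^{O(1)}$. So even $\lg n$ rounds are too many, and we aim for a number of rounds that is polylogarithmic \emph{in $k$}.

Like~\cite{AA}, we start with many paths and join them. They use minimum weight perfect matchings to decide where to join, and we do not know how to compute these in so few rounds. Instead, all paths run a binary search for their first usable edge into a forest of small degree. A path may skip edges that lead to overloaded vertices. Such vertices must then enter the separator. We show that they are either very few or can themselves be used to join paths, by an argument in the spirit of crown reductions~\cite{CFJ}.

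For Theorem~\ref{thm:cubic} we pick a sparse random set of vertices and a random subgraph whose odd-degree vertices are exactly these. This is the ``subgraphs world'' of the Ising model~\cite{JS} with all edge weights equal to one. A short injection, in the spirit of the switching lemma of Griffiths, Hurst and Sherman~\cite{GHS}, shows that deleting the components with odd vertices breaks up the graph. When the degrees are at most three, these components consist of few paths. The subgraph is an affine function of its random bits, so a short seed can describe it.

\subsection{Consequences}

Both algorithms build a representation of the DFS tree that answers parent queries in polynomial time. Hence two further objects can be output within the same bounds.
\begin{itemize}
\item A \emph{maximal path} from $r$, that is, a path whose last vertex has all its neighbors on the path. Take any root-to-leaf path of the tree.
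\item A \emph{single} path from $r$ whose deletion leaves components with at most $n/2$ vertices. Take the path from the root to a centroid of the tree.
\end{itemize}
Our separator constructions do not use connectivity. For a disconnected graph, we get a DFS forest by adding a new root that is adjacent to every vertex and putting it in the separator as a one-vertex path.

\section{DFS from a path separator}

\begin{lemma}\label{lem:dfs}
Given an oracle for a $(p,\kappa)$-path separator of $G$, where $p\ge1$, we can output a DFS order and its DFS tree in polynomial time using $O(p\lg n+\kappa)$ words.
\end{lemma}

\begin{proof}
Make $r$ a one-vertex path of the separator, which adds at most two paths. Call the vertices of the paths \emph{special}, and call the components left by their deletion \emph{cells}.

We use a standard fact. Let $T$ be normal and let $D$ be a component of $G-T$. The neighbors of $D$ in $T$ lie on one root path; let $x$ be the deepest of them. Then $T$ stays normal if we hang below $x$ a path in $D$, or a DFS tree of $D$, that starts at a neighbor of $x$. This is because every path from $D$ first meets $T$ in $x$ or in an ancestor of $x$.

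Start with $T=\{r\}$. A \emph{route} is a path from a vertex $x\in T$ to a special vertex $z\notin T$ whose inner vertices are neither special nor in $T$. While some special vertex is outside $T$, choose a route whose start $x$ has maximum depth. Let $D$ be the component of $G-T$ that contains $z$. Every neighbor of $D$ in $T$ starts some route, so $x$ is the deepest neighbor of $D$.

We maintain that on each separator path the vertices outside $T$ form an interval. Extend the route from $z$ to the farther end of its interval, and hang the resulting path below $x$. The tree stays normal. What remains of the interval is an interval of at most half the length. So there are $O(p\lg n)$ steps.

The inner vertices of a route lie in one cell. Once the first inner vertex $y$ and the end $z$ are chosen, we take the route found by a breadth-first search from $y$, with fixed tie-breaking, in the part of that cell outside $T$. For each step we store $x$, $y$ (if it exists), $z$, the parent of $z$, the last vertex added, and the depths of $x$ and $z$.

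These records, with the oracle, give the membership in $T$, the parent and the depth of every special vertex. For any other vertex, load its cell and replay in order the routes through that cell. This takes $O(\kappa)$ words. In the same way we find the next route, by trying every $x\in T$ and every neighbor of $x$.

At the end, each component of $G-T$ lies in a cell. We hang a DFS tree of it below its deepest neighbor, again with fixed tie-breaking, and recompute this tree whenever it is needed. We now have a normal spanning tree whose parent function is computable in polynomial time. Children and siblings can be found by trying all vertices, so a preorder traversal needs only $O(1)$ more words.
\end{proof}

\section{DFS in general graphs---proof of Theorem~\ref{thm:general}}\label{sec:general}

In this section
\[
L=\lfloor(\lg n)^{1/15}\rfloor,\qquad k=2^L,\qquad K=k^3 .
\]
All constants hidden in $O(\cdot)$ are absolute. We construct an $(O(Ln/k),\,n/k)$-path separator.

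\subsection{Simulating rounds in ROM}

A \emph{table} is a sequence of $nk^{O(1)}$ records of $O(1)$ words each. Several tables can be tagged and treated as one. A \emph{round} is a deterministic polynomial time procedure with $O(n/k)$ words of workspace. It reads $G$, makes $k^{O(1)}$ sequential scans of the previous table, and outputs the next table as a stream. It may also read $O(n/k)$ words of \emph{advice}. The advice must be computable in polynomial time and $O(n/k)$ words, where now polynomially many scans of the previous table are allowed.

\begin{lemma}\label{lem:rounds}
The table produced by $R$ rounds can be scanned in time $n^{O(1)}k^{O(R)}$ using $O(Rn/k)$ words.
\end{lemma}

\begin{proof}
Give each round its own workspace. When round $i$ starts a scan, restart round $i-1$, and resume it each time a record is needed. If the advice is known, the time $\tau_i$ to scan table $i$ satisfies $\tau_i\le k^{O(1)}\tau_{i-1}+n^{O(1)}$. The advice of round $i$ is computed only once, in time $n^{O(1)}\tau_{i-1}$, and is then stored.
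\end{proof}

One round can sort a table, since each scan can extract the next $n/k$ smallest records. So $O(1)$ rounds suffice to group, count and number records, and to look them up in another table. They also suffice to run any polynomial time algorithm on each of a family of groups of size $n^{o(1)}$.

We represent paths by a name and a position for each vertex, forests by their edges and a tree name for each vertex, and components by a name for each vertex. All bookkeeping below consists of the operations just listed. The only other operation we need is the following.

\begin{lemma}\label{lem:mis}
Suppose a table lists $nk^{O(1)}$ \emph{moves}, each move uses a set of $k^{O(1)}$ \emph{resources}, and each resource is used by $k^{O(1)}$ moves. In $O(L)$ rounds we can find a maximal family of moves with pairwise disjoint resources.
\end{lemma}

\begin{proof}
We need a maximal independent set in the conflict graph, which has $nk^{O(1)}$ edges. In one phase of Luby's algorithm~\cite{Luby}, each vertex of degree $d\ge1$ is marked with probability about $1/(2d)$, pairwise independently. On each edge with two marked ends, the end of smaller degree is unmarked, with ties broken by name. The marked vertices and the isolated vertices join the independent set and are deleted together with their neighbors. Luby showed that some point of a sample space of polynomial size deletes a constant fraction of the edges.

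Given the sample point, a phase takes $O(1)$ rounds. We find a good point by exhaustive search and keep it as advice. After $O(L)$ phases at most $n/k$ edges remain, and one more round loads them and finishes greedily.
\end{proof}

We call one application of Lemma~\ref{lem:mis}, followed by the execution of the chosen moves, a \emph{batch}.

\subsection{Reducing the maximum degree}

The next lemma works on a random partition of the vertices, an idea used for parallel matching in~\cite{Czumaj}.

\begin{lemma}\label{lem:degree}
In $O(L^2)$ rounds we can delete $O(n/k)$ vertex-disjoint paths so that the remaining graph has maximum degree at most $k^5$.
\end{lemma}

\begin{proof}
We keep a set $U$ of undeleted vertices such that few remaining edges avoid $U$. At first $U$ contains all vertices. Let $H$ consist of the undeleted vertices and those remaining edges that have an end in $U$.

Put $q=k^2$. Let $\phi$ be drawn from a $3$-wise independent family, of polynomial size, of maps from the vertices to $\{1,\dots,q\}$. It divides the vertices into $q$ blocks. In each block with at most $n/k$ vertices, run a DFS on the subgraph of $H$ induced by the block. Whenever the stack holds $k$ vertices, remove them as a path and restart from an unvisited vertex. Let $S_\phi$ be the set of vertices on all these paths. It is computed in one round.

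At most $kn$ edges inside these blocks avoid $S_\phi$. Indeed, when the first end of such an edge finishes, the other end is on the stack.

Let $U^*=\{v:\Pr[v\in S_\phi]\ge 1/8\}$, and let $H-U^*$ have $e$ edges. We claim that $e=O(k^3n)$. Let a vertex $u$ have $d_u$ neighbors in $H-U^*$, of which $Y_u$ lie in its own block. By $3$-wise independence, $Y_u$ has mean $d_u/q$ and variance at most $d_u/q$. So for $u\notin U^*$,
\[
\E\bigl[Y_u\cdot\mathbf 1_{u\in S_\phi}\bigr]\le \frac{d_u}{8q}+\sqrt{\frac{d_u}{q}}\le\frac{d_u}{4q}+2 .
\]
Given that an edge lies inside a block, that block has more than $n/k$ vertices with probability at most $2/k\le1/4$, by Markov's inequality. Now classify the edges of $H-U^*$ inside blocks: they meet $S_\phi$, or lie in an oversized block, or do neither. Taking expectations gives
\[
\frac eq\le\Bigl(\frac e{2q}+2n\Bigr)+\frac e{4q}+kn ,
\]
which proves the claim.

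While $|U|>4n/k$, we do one of the following.
\begin{itemize}
\item If some $\phi$ has $|S_\phi|\ge|U|/(32L)$, delete its paths. Every edge of $H$ meets $U$ and $k$ is even, so at least half of the deleted vertices are in $U$.
\item Otherwise choose $8L$ maps $\phi$ greedily, so that each $S_\phi$ contains at least $1/8$ of the part of $U^*$ not yet covered. At most $n/k$ vertices of $U^*$ stay uncovered. Replace $U$ by these vertices together with the chosen sets $S_\phi$. The new set has size at most $|U|/4+n/k\le|U|/2$. It contains $U^*$, so the number of edges that avoid $U$ grows by $O(k^3n)$.
\end{itemize}
The maps and the uncovered vertices are advice. There are $O(L^2)$ steps, at most $L$ of them of the second kind. They delete at most $n/k$ paths in all, since each path has $k$ vertices. Finally we delete the vertices of $U$ as one-vertex paths. Then $O(Lk^3n)$ edges remain, and we also delete the $O(Ln/k^2)$ vertices of degree above $k^5$.
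\end{proof}

From now on we assume that $G$ has maximum degree at most $k^5$.

\subsection{Separating by trees of small degree}

Trees are easier to merge than paths, because they can be joined anywhere. We first build a separator made of trees. It will later supply the connections between paths.

Let $C$ be a connected graph and $Y$ a set of its vertices. Fix a DFS tree of $C$. The \emph{spine} of $(C,Y)$ is the union of the tree paths from the root to the vertices of $Y$ and to a centroid of the tree. It is a tree of maximum degree at most $|Y|+2$. Since a DFS tree has no cross edges, the components left by deleting the spine are subtrees. They avoid the centroid, so each has at most $|C|/2$ vertices.

For a forest $F$ in an induced subgraph $G[A]$, we call the components of $G[A]-V(F)$ the \emph{pockets} of $F$.

\begin{lemma}\label{lem:trees}
For any vertex set $A$, in $O(L^3)$ rounds we can find a forest in $G[A]$, and its pockets, such that the forest has maximum degree $O(L)$ and at most $5n/K$ trees, every tree has at most $3K$ vertices, and every pocket has at most $K$ vertices.
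\end{lemma}

\begin{proof}
Start with every vertex of $A$ as a tree, and perform $\lg K$ phases. At the start of a phase, the trees with at most $K$ vertices are \emph{free}. A phase runs $\lg K+1$ batches with two kinds of moves.
\begin{itemize}
\item Join two free trees by an edge.
\item Join two free trees adjacent to the same pocket $C$. Choose a neighbor in $C$ of each tree, and connect both trees to the spine of $C$ and these two neighbors.
\end{itemize}
The resources are the trees and the pocket. A tree formed by a move is not free in this phase.

A pocket that is not used in a batch is afterwards adjacent to at most one free tree, by maximality. A pocket that is used breaks into pockets of at most half its size. So after the last batch, no two free trees are adjacent to each other or to a common pocket.

The \emph{territory} of a free tree consists of the tree and its adjacent pockets. Different territories are disjoint and nonadjacent. To end the phase, remove from the forest every free tree whose territory has at most $K$ vertices. The territory becomes a pocket.

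Suppose the phase began with $N$ trees. It ends with at most $N/2$ merged trees, at most $n/K$ trees that were never free, and at most $n/K$ free trees with large territories. So after $\lg K$ phases there are at most $n/K+4n/K$ trees. A vertex has constant degree when it enters the forest, and gains at most one edge per phase. The size bounds are immediate.
\end{proof}

\subsection{Merging paths}

Let $W$ be a set of $w$ vertices. A \emph{balanced system} for $W$ consists of vertex-disjoint paths in $G[W]$ and a partition of the other vertices of $W$ into sets $A$ and $B$, such that no edge joins $A$ to $B$ and $|A|,|B|\le 3w/4$. The following is the main lemma.

\begin{lemma}\label{lem:merge}
Given a balanced system for $W$ with $N\ge n/k^2$ paths, in $O(L^5)$ rounds we can find one with at most $N-\Omega(N/L^7)$ paths.
\end{lemma}

The rest of this subsection proves the lemma. We may assume that $|B|\le|A|$, so $|B|\le w/2$. We will join pairs of paths through $A$, and move at most $w/4$ vertices to $B$. Put
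\[
t=8L+1,\qquad g=20t,\qquad b=gt,\qquad s=1000\,b^2t .
\]

Call a path an \emph{agent} if it has at most $10k^2$ vertices. There are at least $0.9N$ agents. Orient each agent. Its \emph{ports} are its edges to $A$, numbered $1,\dots,d$ in their order along the path, with ties broken arbitrarily. We have $d\le k^8$. The \emph{end} of a port means its end in $A$.

Apply Lemma~\ref{lem:trees} to $A$ and call the forest the \emph{core}. The core will grow, and pockets always refer to the current core. Each vertex receives $s$ \emph{slots} when it enters the core, and is \emph{full} once they are all used.

\paragraph{Step 1: binary search.}
Some ports that end in the core will be declared \emph{attached}. Each agent keeps two indices $\lo\le\hi$, initially $1$ and $d+1$. The index $\hi$ is always its first attached port, or $d+1$ if it has none. Whenever $\hi$ drops below $\lo$, we set $\lo=\hi$. The ports before $\lo$ are \emph{skipped}. An agent is a \emph{visitor} of a pocket if one of its skipped ports ends there.

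The search has $t$ stages. At the start of a stage, each agent with $\lo<\hi$ \emph{offers} the $\lceil(\hi-\lo)/2\rceil$ ports beginning with $\lo$. It is \emph{waiting} until its index $\hi$ changes. We run batches of the following moves until none is possible.
\begin{enumerate}
\item[(a)] A waiting agent offers a port that ends at a core vertex with an unused slot. Use the slot and attach the port.
\item[(b)] A waiting agent offers a port that ends at a vertex $u$ of a pocket $C$, and some $u'\in C$ is adjacent to a core vertex $x$ with an unused slot. Use the slot, add the spine of $(C,\{u,u'\})$ and the edge $u'x$ to the core, and attach the port.
\item[(c)] A group of $g$ waiting agents offer ports that end in a pocket $C$. Take one such port from each of them. From each visitor of $C$, take its first port that ends in $C$. Let $Y$ be the set of ends of all these ports. Add the spine of $(C,Y)$ to the core as a new tree, and attach all these ports.
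\end{enumerate}
The resources of a move are its offering agents, its pocket and its slot. To keep the number of moves small, in each batch we divide the waiting agents that offer a port into $C$ into disjoint groups of $g$, with fewer than $g$ left over. Only these groups are listed for~(c). Lemma~\ref{lem:mis} then applies. At the end of the stage, every agent that is still waiting advances $\lo$ past its offered ports.

\begin{claim}\label{cl:batches}
A stage needs $O(L^3)$ batches.
\end{claim}

\begin{proof}
While a pocket exists, its core neighbors do not change, and during a stage the sets of waiting agents and of unused slots at those neighbors only shrink. Suppose a pocket is not used in a batch. By maximality, it has no move~(b) afterwards. If $m\ge g$ waiting agents offered ports into it, then each listed group loses a member, so $m$ drops by at least $m/(2g)$. Since $m\le k^8$, within $O(gL)$ batches every pocket is either used or has no move for the rest of the stage.

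A used pocket breaks into pockets of at most half its size. So after $O(gL\lg K)=O(L^3)$ batches only moves~(a) are left, and one more batch exhausts them.
\end{proof}

Each stage at least halves $\hi-\lo$, so at the end every agent has $\lo=\hi$. If $\hi\le d$, we call port $\hi$ the \emph{anchor} of the agent.

\begin{claim}\label{cl:inv}
The following hold throughout the search.
\begin{enumerate}
\item[(i)] Every skipped port ends at a full vertex, or in a pocket whose core neighbors are all full.
\item[(ii)] Every pocket has at most $b$ visitors.
\item[(iii)] There are at most $tN/s$ full vertices and at most $N/16$ core trees.
\item[(iv)] Every core vertex is incident with at most $2s$ core edges and attached ports in total, and every core tree has $n^{o(1)}$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Ports become skipped only at the end of a stage, when no move is possible. So they satisfy~(i) at that time, and each pocket gains fewer than $g$ visitors. By~(i), a pocket with a visitor cannot be used in a move~(b). If it is used in a move~(c), then afterwards no port into it is skipped. Thus~(i) persists, new pockets start without visitors, and~(ii) follows.

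In each stage, an agent is a resource of at most one executed move. So at most $tN$ slots are used, and at most $tN/g=N/20$ trees are created. The initial core has at most $5n/K\le 5N/k$ trees. This gives~(iii).

When a vertex enters the core, it has $O(L+g+b)$ core edges and attached ports. Each later one uses a slot. Finally, a batch multiplies the size of a tree by at most $1+sK$, and there are $O(L^4)$ batches. So every tree has $2^{O(L^5)}=n^{o(1)}$ vertices.
\end{proof}

\paragraph{Step 2: choosing a family of agents.}
The \emph{region} of an agent consists of its own vertices and the pockets it visits. By~(ii), the sizes of the regions sum to at most $bw$. Call an agent \emph{light} if its region has at most $12bw/N$ vertices. At least $0.9N-N/12>0.8N$ agents are light. Put $f=\lfloor N/(50b)\rfloor$. The regions of any $f$ light agents contain at most $w/4$ vertices in total.

If at least $f$ light agents have no anchor, let $\F$ consist of $f$ of them. Otherwise at least $3N/4$ light agents have anchors, and these end in at most $N/16$ trees. Taking the most popular trees first, we choose a family $\F$ of $f$ light agents whose anchors end in at most $\lceil f/12\rceil$ trees.

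\paragraph{Step 3: finding links.}
A \emph{link} between two agents is a path in $G[A]$ that joins the end of a port of one to the end of a port of the other, where each of the two ports is skipped or is an anchor. We look for vertex-disjoint links, with each agent of $\F$ in at most one of them.

Let $U$ be the set of core vertices that are ends of skipped ports of agents in $\F$, or neighbors of pockets visited by agents in $\F$. These are the vertices we will have to put on paths. By~(i) they are all full, so $|U|\le tN/s$. Put $\theta=f/(16s)$, and note that $\theta=\Omega(N/L^7)$.

While $|U|\ge\theta$, do the following. Give each $x\in U$ two \emph{sockets}. A socket of $x$ can be filled by an agent of $\F$ with a skipped port that ends at $x$. It can also be filled by a pocket adjacent to $x$ together with a visitor of that pocket from $\F$. By Lemma~\ref{lem:mis}, fill a maximal set of sockets, using each agent and each pocket at most once.
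\begin{itemize}
\item Suppose at least $2|U|/3$ vertices of $U$ have both sockets filled. Each such vertex lies on a link between its two agents, which runs through the pockets chosen for it, if any. These links are vertex-disjoint. Go to Step~4.
\item Otherwise, remove from $\F$ all agents that were used and all visitors of pockets that were used, and recompute $U$. By~(ii), this removes at most $2b|U|$ agents. By maximality, every vertex with an empty socket leaves $U$. So $|U|$ shrinks by a factor of at least $3/2$.
\end{itemize}
The loop has $O(L)$ iterations. It removes at most $6b\cdot tN/s\le f/2$ agents in all.

Suppose the loop ends with $|U|<\theta$. If the agents of $\F$ have no anchors, mark all of them for deletion. There are at least $f/2\ge2\theta$ of them.

If they have anchors, put a token at the end of each anchor, and root each core tree. Process its vertices from the leaves upwards. A vertex collects its own tokens and those passed up by its children. If it has exactly one, it passes that token up. If it has two or more, it links two of their agents along the tree paths that the tokens have travelled, and drops the other tokens. A token passes only through vertices at which it is alone, so the links are vertex-disjoint. By~(iv), each link accounts for at most $2s$ tokens, and at most one token per tree is passed out of the root. Hence the number of links is at least
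\[
\frac{f/2-\lceil f/12\rceil}{2s}\ \ge\ \frac f{8s}\ =\ 2\theta .
\]
This takes $O(1)$ rounds, since the trees have size $n^{o(1)}$.

\paragraph{Step 4: updating the system.}
For each link, discard from each of its two agents the vertices before the vertex that carries the port used. Join the two remaining parts by the link. Discard all vertices of the agents marked for deletion. Make every vertex of $U$ that is not on a link a one-vertex path. Move to $B$ all discarded vertices, and all vertices of pockets visited by $\F$ that are not on links. The new set $A$ consists of the vertices of $A$ that have gone neither to a path nor to $B$.

Every port at a discarded vertex is skipped, so it ends in $U$ or in a pocket visited by $\F$. All neighbors in the old $A$ of such a pocket are in $U$. Hence no edge joins the new sets $A$ and $B$. The set $A$ has not grown, and $|B|\le w/2+w/4$ by Step~2. So the system is balanced.

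If we left the loop through its first case, the number of paths drops by at least $2|U|/3-|U|/3\ge\theta/3$. Otherwise it drops by at least $2\theta-|U|\ge\theta$. Step~1 takes $t\cdot O(L^3)\cdot O(L)=O(L^5)$ rounds by Claim~\ref{cl:batches}, and this dominates the other steps. This proves Lemma~\ref{lem:merge}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Apply Lemma~\ref{lem:degree}. We then keep a partition of the undeleted vertices into mutually nonadjacent sets, starting with a single set.

For each set $W$ with more than $n/k$ vertices, start from the balanced system in which every vertex is a path. After $O(L^8)$ applications of Lemma~\ref{lem:merge}, that is, after $O(L^{13})$ rounds, fewer than $n/k^2$ paths remain. Delete them, and replace $W$ by $A$ and $B$. There are fewer than $k$ such sets, and we treat them in the same rounds. This multiplies the number of scans in a round by at most $k$, and each set needs only $O(1)$ words of advice per round.

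After $O(L)$ repetitions, every set has at most $n/k$ vertices. We have obtained an $(O(Ln/k),\,n/k)$-path separator in $O(L^{14})$ rounds. By Lemma~\ref{lem:rounds}, an oracle for it uses $O(L^{14}n/k)$ words and runs in time $n^{O(1)}2^{O(L^{15})}=n^{O(1)}$. Lemma~\ref{lem:dfs} now gives a polynomial time DFS that uses
\[
\frac nk\,\lg^{O(1)}n\ =\ n/2^{\Omega((\lg n)^{1/15})}
\]
bits. \qed

\section{DFS in graphs of maximum degree three---proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

\subsection{A random subgraph that separates}

Let $H$ be a graph with $h\le n$ vertices, and let $0<\lambda\le1$. For $Z\subseteq E(H)$, let $\partial Z$ be the set of vertices of odd degree in $Z$. We call these the \emph{sources}. Draw $Z$ with probability $\mu(Z)$ proportional to $\lambda^{|\partial Z|}$.

The map $\partial$ is linear over $\mathbb F_2$, and its image consists of the sets that meet every component of $H$ in an even number of vertices. So we can draw $Z$ in two steps. First draw such a set $X$ with probability proportional to $\lambda^{|X|}$. Then draw $Z$ uniformly subject to $\partial Z=X$.

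Consider a vertex in a component with $c$ vertices. Let $a_0$ and $a_1$ be the sums of the even and the odd terms of the expansion of $(1+\lambda)^{c-1}$. The vertex is a source with probability $\lambda a_1/(a_0+\lambda a_1)$. Since $a_0-a_1=(1-\lambda)^{c-1}\ge0$, we get
\begin{equation}\label{eq:sources}
\E|\partial Z|\le\lambda h .
\end{equation}

Let $D(Z)$ be the set of vertices in those components of $(V(H),Z)$ that contain a source.

\begin{lemma}\label{lem:switch}
The expected number of ordered pairs of distinct vertices that lie in the same component of $H-D(Z)$ is at most $h/\lambda$.
\end{lemma}

\begin{proof}
For each vertex set $D$ and each pair $x\ne y$ connected in $H-D$, fix an $x$--$y$ path $\pi(D,x,y)$ in $H-D$. Given $Z$ and such a pair for $D=D(Z)$, let $Z'$ be the symmetric difference of $Z$ and $\pi(D,x,y)$. Then $\partial Z'$ is $\partial Z$ with $x$ and $y$ added, so $\mu(Z')=\lambda^2\mu(Z)$.

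We claim that $(Z',x)$ determines $(Z,x,y)$. No edge of $Z$ or $Z'$ leaves $D$, and the two sets agree inside $D$. Outside $D$, the only sources of $Z'$ are $x$ and $y$, so they lie in one component of $Z'$. Thus $y$ is the other source in the component of $x$, and $D$ is the union of the remaining components that contain sources. This determines the path, and hence $Z$.

Since $x\in\partial Z'$, summing over all triples gives
\[
\lambda^2\sum_{(Z,x,y)}\mu(Z)\ \le\ \sum_{Z'}\mu(Z')\,|\partial Z'|\ \le\ \lambda h .\qedhere
\]
\end{proof}

\subsection{Describing the subgraph by a short seed}

Now let $H$ have maximum degree three. We may assume that $\epsilon<1/3$. Choose an integer $\ell=\Theta(n^{1/3})$ such that $\ell+1$ is a power of two, and put
\[
\lambda=1/\ell,\qquad M=\lceil 8\ell n^{\epsilon}\rceil .
\]
Let $D^+(Z)\supseteq D(Z)$ be the set of vertices in those components of $(V(H),Z)$ that contain a source or have at least $\ell$ vertices.

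A vertex that is not a source has degree zero or two in $Z$. So $D^+(Z)$ splits into the sources, at most $3|\partial Z|$ paths that hang on sources, and at most $n/\ell$ cycles. We open each cycle at its smallest edge. This partitions $D^+(Z)$ into at most $4|\partial Z|+n/\ell$ paths. The path of a vertex, and its position on it, can be found by walking along $Z$.

Call a vertex \emph{bad} if it lies in a component of $H-D^+(Z)$ with more than $M$ vertices. A bad vertex is the first member of at least $M$ of the pairs in Lemma~\ref{lem:switch}. So the expected number of bad vertices is at most $h/(\lambda M)\le h/(8n^\epsilon)$.

We cannot store a random $Z$, but badness depends on few of its bits. Fix the set $X$ of sources. To decide whether $v\in D^+(Z)$, explore its component in $Z$ until it is exhausted or $\ell$ vertices are found. To decide whether $v$ is bad, apply this test to $O(M)$ vertices. In total this reads, adaptively, at most $Q=O(M\ell)=O(n^{2/3+\epsilon})$ bits of $Z$.

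Fix a spanning forest of $H$. The sets $Z$ with $\partial Z=X$ correspond one-to-one to the bit vectors $\rho$ indexed by the edges outside the forest. Such an edge is in $Z$ if its bit is one. For a forest edge $e$, take one of the two parts into which $e$ divides its tree. Then $e\in Z$ exactly if the number of sources in that part, plus the number of chosen non-forest edges leaving it, is odd. So every bit of $Z$ is an affine function of $\rho$ over $\mathbb F_2$.

We draw $\rho$ from a \emph{$\delta$-biased} distribution, under which every nonempty parity of the bits, written as $\pm1$, has expectation at most $\delta$ in absolute value. Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP} construct such a distribution on $O(n)$ bits from a seed of $O(\lg(n/\delta))$ bits. Each bit can be computed in time polynomial, and space linear, in the length of the seed. We take $\delta=2^{-Q}/n^2$, so the seed has $O(n^{2/3+\epsilon})$ bits.

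The test for badness is a decision tree with at most $2^Q$ leaves. The indicator of reaching a given leaf is a product of factors $(1\pm\chi)/2$, where each $\chi$ is a parity of $\rho$. It is therefore an average of signed parities, and its expectation changes by at most $\delta$. So each vertex becomes more likely to be bad by at most $1/n^2$, and
\begin{equation}\label{eq:bad}
\E[\text{number of bad vertices}]\ \le\ \frac{h}{8n^\epsilon}+\frac h{n^2}\ \le\ \frac h{4n^\epsilon}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cubic}}

Reingold~\cite{Reingold} showed that undirected connectivity can be decided deterministically in logarithmic space. We use his algorithm to identify the components of $H$. We also use it to define the spanning forest: an edge is in the forest if its ends are not connected by smaller edges. Given $X$ and the seed, every bit of $Z$ can then be computed in polynomial time.

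We draw $X$ one component at a time. Include each vertex independently with probability $\lambda/(1+\lambda)=1/(\ell+1)$, and repeat the trial until the number of included vertices is even. Each trial succeeds with probability at least $1/2$. We store $X$ explicitly, and abandon the attempt if a single trial, or the accepted total, exceeds $4n/\ell$ vertices. The first event has probability $o(1)$ by the Chernoff bound, and the second has probability at most $1/4$ by~\eqref{eq:sources}.

Next we draw the seed and count the bad vertices. We abandon the attempt if there are more than $h/n^\epsilon$ of them, which has probability at most $1/4$ by~\eqref{eq:bad}. So after $O(1)$ expected attempts we hold $O(n^{2/3+\epsilon})$ bits that describe $O(n^{2/3})$ vertex-disjoint paths. Deleting these paths leaves at most $h/n^\epsilon$ vertices in components with more than $M$ vertices.

Start with $H=G$, and repeat the construction on the subgraph induced by the bad vertices. After $\lfloor1/\epsilon\rfloor+1$ levels no bad vertex is left. Each level accesses its graph through polynomially many calls to the level before, and the number of levels is constant. We therefore have a polynomial time oracle, using $O(n^{2/3+\epsilon})$ bits, for an $(O(n^{2/3}),M)$-path separator of $G$. Lemma~\ref{lem:dfs} completes the proof. \qed

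\section{Concluding remarks}

Polynomial time DFS in undirected graphs needs neither a bit per vertex nor a modifiable input. The main question left open is whether $O(n^{1-\epsilon})$ bits suffice for all undirected graphs. Lemma~\ref{lem:switch} holds for every graph, but at a vertex of degree four the random subgraph can cross itself, and then its components need not split into few paths. So maximum degree four is the first open case. It would also be interesting to derandomize Theorem~\ref{thm:cubic}, and to extend Theorem~\ref{thm:general} to directed graphs.

\end{document}
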